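# Pointwise norm-attaining Lipschitz functions always contain $c_0(\operatorname{dens}M)$ isometrically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Jung, Lee and Roldán proved that every infinite metric space $M$ has a subset $M_0$ such that the set $\operatorname{PNA}(M_0)$ of pointwise norm-attaining Lipschitz functions contains $c_0$ isometrically. They asked whether one can take $M_0=M$. We show that one can, and that $c_0$ can be replaced by $c_0(\operatorname{dens}M)$. This cardinal is optimal for every $M$. More generally, a normed space embeds isometrically in $\operatorname{PNA}(M)$ for every $M$ of infinite density $\kappa$ if and only if it has a James boundary of cardinality at most $\kappa$. We also characterize the metric spaces for which $\operatorname{PNA}(M)$ contains $\ell_1$ or $\ell_\infty$ isometrically.

## 1. Introduction

All vector spaces are real, and we work in ZFC. Throughout, $(M,d)$ is an infinite metric space, not necessarily complete, with base point $0$. Its density $\operatorname{dens}M$ is the least cardinality of a dense subset. We write $\mathfrak c=2^{\aleph_0}$ and $t^+=\max\{t,0\}$.

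For $f:M\to\mathbb R$ and $p\ne q$, put
$$
S(f,p,q)=\frac{f(q)-f(p)}{d(p,q)},\qquad N_p(f)=\sup_{q\ne p}|S(f,p,q)|,\qquad \|f\|=\sup_{p\in M}N_p(f).
$$
The Banach space $\operatorname{Lip}_0(M)$ consists of the functions with $f(0)=0$ and $\|f\|<\infty$. It is the dual of the Lipschitz-free space $\mathcal F(M)$, the closed span of the point evaluations.

A function $f\in\operatorname{Lip}_0(M)$ is *strongly norm-attaining*, written $f\in\operatorname{SNA}(M)$, if $\|f\|=|S(f,p,q)|$ for some $p\neq q$. It is *pointwise norm-attaining*, written $f\in\operatorname{PNA}(M)$, if $\|f\|=N_p(f)$ for some $p$. A subset of $\operatorname{Lip}_0(M)$ *contains $X$ isometrically* if it contains a linear subspace linearly isometric to $X$.

### Previous results

- Cúth and Johanis [4] proved that $\operatorname{Lip}_0(M)$ contains $\ell_\infty$ isometrically. Hájek and Novotný [6] proved that $\mathcal F(M)$ contains a complemented copy of $\ell_1(\operatorname{dens}M)$, so $\operatorname{Lip}_0(M)$ contains $\ell_\infty(\operatorname{dens}M)$ isomorphically.
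- Avilés, Martínez-Cervantes, Rueda Zoca and Tradacete [1] proved that $\operatorname{SNA}(M)$ contains $c_0$ isomorphically when $M$ is complete.
- Dantas, Medina, Quilis and Roldán [5] showed that this copy can be taken isometric if $M$ is not uniformly discrete, but not in general. They also obtained an isometric $c_0(\kappa)$ when the set of accumulation points of $M$ has uncountable density $\kappa$.
- Choi, Jung, Lee and Roldán [2] introduced $\operatorname{PNA}(M)$. Their main result [2, Theorem 4.11] gives **some subset** $M_0\subseteq M$ such that $\operatorname{PNA}(M_0)$ contains $c_0$ isometrically. Their main question [2, Question 4.1] is whether $\operatorname{PNA}(M)$ itself always does.
- The same paper shows that $\operatorname{PNA}(M)$ contains $\ell_\infty$ isometrically for certain spaces, such as $[0,1]$. For the countable equilateral space, it does not even contain $\ell_1$ isometrically. Further spaceability results appear in [3].

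### New results

**Theorem A.** *Let $M$ be an infinite metric space and $\kappa=\operatorname{dens}M$. There are points $p_\gamma\in M$ $(\gamma<\kappa)$ and a weak\*-to-weak\* continuous linear map $T:\ell_\infty(\kappa)\to\operatorname{Lip}_0(M)$ such that*
$$
|a_\gamma|\le N_{p_\gamma}(Ta)\le\|Ta\|=\|a\|_\infty\qquad(a\in\ell_\infty(\kappa),\ \gamma<\kappa).\tag{1}
$$
*Thus $Ta\in\operatorname{PNA}(M)$ whenever $a$ has a coordinate of largest modulus. Moreover, $\operatorname{PNA}(M)$ contains $c_0(\Gamma)$ isometrically if and only if $|\Gamma|\le\kappa$.*

This answers [2, Question 4.1] affirmatively. Even without the assertion about norm attainment, it gives an isometric copy of $\ell_\infty(\operatorname{dens}M)$, which strengthens both of the embeddings into $\operatorname{Lip}_0(M)$ quoted from [4] and [6].

The next theorem determines exactly which spaces can take the place of $c_0(\kappa)$. A *(James) boundary* of a normed space $X$ is a subset $\mathcal B$ of the dual unit ball such that, for every $x\in X$, some $\varphi\in\mathcal B$ satisfies $\varphi(x)=\|x\|$.

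**Theorem B.** *For an infinite cardinal $\kappa$ and a normed space $X$, the following are equivalent.*

1. *$\operatorname{PNA}(M)$ contains $X$ isometrically for every metric space $M$ of density $\kappa$.*
2. *$X$ has a boundary of cardinality at most $\kappa$.*

For example, $\operatorname{PNA}(M)$ contains $C(K)$ isometrically whenever $K$ is compact and $|K|\le\operatorname{dens}M$.

**Theorem C.** *For an infinite metric space $M$, the following are equivalent.*

1. *$\operatorname{PNA}(M)$ contains $\ell_\infty$ isometrically.*
2. *$\operatorname{PNA}(M)$ contains $\ell_1$ isometrically.*
3. *Either $\operatorname{dens}M\ge\mathfrak c$, or there are $p\in M$, points $q_n\ne p$ and numbers $\lambda_n\in(0,1)$ with $\lambda_n\to1$ such that*
$$
d(q_n,q_m)\ge\lambda_n d(p,q_n)+\lambda_m d(p,q_m)\qquad(n\ne m).\tag{H}
$$

### Method

As in [4], we use tent functions on disjoint balls. The sign pattern, one positive centre against a sequence of negative ones, comes from [2]. The treatment of distant points in Case 3 of Proposition 6 is modelled on both papers.

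The main new ingredient is the choice of radii. We order the centres and require each ball to be as large as the *later* balls allow. This is a recursion with no starting point, but it is a fixed point equation for a nonexpansive map of a cube, and so it has a solution. This replaces the subsequence and Ramsey arguments of [2, 4] and works at every cardinal.

## 2. Packings and tight sets

A *packing* is a pair $(A,r)$, where $A\subseteq M$ and $r:A\to[0,\infty)$, such that
$$
r(p)+r(q)\le d(p,q)\quad\text{whenever }p\ne q,\ r(p)>0\text{ and }r(q)>0 .
$$
Its *tents* are the 1-Lipschitz functions $\tau_z(x)=(r(z)-d(z,x))^+$ for $z\in A$. They are defined on all of $M$.

**Lemma 1.** *At each point of $M$ at most one tent is nonzero, and*
$$
\sum_{z\in A}|\tau_z(x)-\tau_z(y)|\le d(x,y)\qquad(x,y\in M).\tag{2}
$$

*Proof.* If $z\ne w$ and $\tau_z(x),\tau_w(x)>0$, then both radii are positive and
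$$
d(z,w)\le d(z,x)+d(x,w)<r(z)+r(w),
$$
a contradiction.

Inequality (2) is clear if the sum has at most one nonzero term. Otherwise there are $z\ne w$ with $\tau_z(x)>0$ and $\tau_w(y)>0$, and the sum equals
$$
r(z)-d(z,x)+r(w)-d(w,y)\le d(z,w)-d(z,x)-d(w,y)\le d(x,y).\qquad\square
$$

Consequently, for $b\in\ell_\infty(A)$, the pointwise sum
$$
h_b=\sum_{z\in A}b_z\,(\tau_z-\tau_z(0))
$$
belongs to $\operatorname{Lip}_0(M)$ and satisfies $\|h_b\|\le\|b\|_\infty$.

For $p\in A$, call $q\in A\setminus\{p\}$ an *$\varepsilon$-contact* of $p$ if
$$
r(p)+r(q)\ge(1-\varepsilon)\,d(p,q).
$$
A set $C\subseteq A$ is *tight at* $p\in C$ if it contains an $\varepsilon$-contact of $p$ for every $\varepsilon>0$. It is *tight* if it is tight at one of its points.

**Lemma 2.** *Suppose a packing has pairwise disjoint subsets $C_\gamma$ $(\gamma<\kappa)$, with $C_\gamma$ tight at $p_\gamma$. Then there is a weak\*-to-weak\* continuous linear map $T$ satisfying* (1).

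*Proof.* Given $a\in\ell_\infty(\kappa)$, put $Ta=h_b$, where
$$
b_z=\begin{cases}a_\gamma,&z=p_\gamma,\\ -a_\gamma,&z\in C_\gamma\setminus\{p_\gamma\},\\ 0,&z\notin\bigcup_\gamma C_\gamma.\end{cases}
$$
Then $T$ is linear and $\|Ta\|\le\|a\|_\infty$. Each value $Ta(x)$ depends on at most two coordinates of $a$. Hence $T^*$ maps $\mathcal F(M)$ into $\ell_1(\kappa)$, so $T$ is weak\*-to-weak\* continuous.

Fix $\gamma$ and $\varepsilon\in(0,1)$. Let $p=p_\gamma$, let $q\in C_\gamma$ be an $\varepsilon$-contact of $p$, and put $\delta=d(p,q)$. Then
$$
\sigma:=(\tau_p(p)-\tau_p(q))+(\tau_q(q)-\tau_q(p))=\min\{r(p),\delta\}+\min\{r(q),\delta\}\ge(1-\varepsilon)\delta .
$$
By (2),
$$
\sum_{z\ne p,q}|\tau_z(p)-\tau_z(q)|\le\delta-\sigma\le\varepsilon\delta .
$$
Since
$$
Ta(p)-Ta(q)=a_\gamma\sigma+\sum_{z\ne p,q}b_z(\tau_z(p)-\tau_z(q)),
$$
we obtain $N_p(Ta)\ge(1-\varepsilon)|a_\gamma|-\varepsilon\|a\|_\infty$. Letting $\varepsilon\to0$ gives $N_{p_\gamma}(Ta)\ge|a_\gamma|$. Taking the supremum over $\gamma$ gives $\|Ta\|\ge\|a\|_\infty$. $\square$

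**Lemma 3.** *Let $\kappa$ be an infinite cardinal and let $(A,r)$ be a packing. If $A\setminus E$ is tight whenever $|E|<\kappa$, then $A$ contains $\kappa$ pairwise disjoint tight sets.*

*Proof.* Every tight set contains a countable tight set. If $\kappa>\aleph_0$, we can therefore choose disjoint countable tight sets by transfinite recursion. Before stage $\gamma<\kappa$, at most $|\gamma|\cdot\aleph_0<\kappa$ points have been used.

Let $\kappa=\aleph_0$. If every cofinite subset of $A$ contains a tight two-point set, we choose disjoint such sets recursively. Otherwise, after deleting finitely many points, we may assume that $r(p)+r(q)<d(p,q)$ for all distinct $p,q\in A$.

Let $P$ be the set of points at which $A$ is tight. By hypothesis, $P$ is infinite. By the strict inequality, every $p\in P$ has infinitely many $\varepsilon$-contacts for each $\varepsilon>0$.

At stage $n=1,2,\dots$, choose an unused point $p_n\in P$. Then, for $i=1,\dots,n$ in turn, choose an unused $(1/n)$-contact $q_{i,n}$ of $p_i$. This is possible because only finitely many points have been used at any time. The sets $\{p_i\}\cup\{q_{i,n}:n\ge i\}$ are tight and pairwise disjoint. $\square$

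## 3. Proof of Theorem A

We need two known facts, and include proofs for completeness. The first is a case of the fixed point theorem of Sine [8] and Soardi [9].

**Lemma 4.** *Let $I$ be a nonempty set and $0<D<\infty$. Every map $\Phi:[0,D]^I\to[0,D]^I$ that is nonexpansive for the supremum metric has a fixed point.*

*Proof.* Call a nonempty product of compact intervals a *box*. By Zorn's lemma there is a minimal box $Q\subseteq[0,D]^I$ with $\Phi(Q)\subseteq Q$. The smallest box containing $\Phi(Q)$ lies in $Q$ and is invariant, so it equals $Q$.

Let $\delta=\operatorname{diam}Q$ and
$$
Q'=\{x\in Q:\|x-y\|_\infty\le\delta/2\text{ for all }y\in Q\}.
$$
This set is an intersection of boxes and contains the midpoint of $Q$, so it is a box. If $x\in Q'$, the closed ball of radius $\delta/2$ about $\Phi x$ is a box containing $\Phi(Q)$, and hence contains $Q$. Thus $\Phi x\in Q'$. Minimality gives $Q'=Q$, so $\delta\le\delta/2$ and $Q$ is a single point. $\square$

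A set is *discrete* if each of its points is isolated in it. It is *separated* if the distances between its distinct points have a positive lower bound. The thinning argument in the next proof follows [6].

**Lemma 5.** *$M$ contains a discrete set of cardinality $\kappa=\operatorname{dens}M$.*

*Proof.* Suppose $\kappa=\aleph_0$. If $M$ is discrete, take $M$. Otherwise take a sequence of distinct points converging to a point outside the sequence.

Suppose $\kappa>\aleph_0$. Choose a maximal $(1/n)$-separated set for each $n$. The union of these sets is dense. If one of them has cardinality $\kappa$, we are done. Otherwise $\kappa$ has countable cofinality, and there are separated sets $Z_n$ whose cardinalities $\kappa_n$ are regular, uncountable and strictly increasing to $\kappa$.

For each $n$, fix pairwise disjoint open balls $U_{n,x}$ centred at the points $x\in Z_n$. By regularity of $\kappa_m$, we can shrink $Z_m$, preserving its cardinality, so that for each $n<m$ it meets at most one of the balls $U_{n,x}$. Then delete from each $Z_n$ the countably many $x$ for which $U_{n,x}$ meets some $Z_m$ with $m>n$.

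A remaining point $x\in Z_n$ has positive distance from $\bigcup_{m>n}Z_m$. It also has positive distance from each of the finitely many closed sets $Z_k\setminus\{x\}$, $k\le n$. So $\bigcup_nZ_n$ is discrete and has cardinality $\kappa$. $\square$

**Proposition 6.** *Let $\kappa=\operatorname{dens}M$. There is a packing $(A,r)$ such that $A\setminus E$ is tight whenever $|E|<\kappa$.*

*Proof.* Let $Z\subseteq M$ be discrete of cardinality $\kappa$. If $Z$ has a bounded subset of cardinality $\kappa$, replace $Z$ by that subset.

We will take $A\subseteq Z$ and use the following criterion. If $p\in C\subseteq A$ and
$$
r(p)\ge\inf_{q\in C\setminus\{p\}}\big(d(p,q)-r(q)\big),\tag{3}
$$
then $C$ is tight at $p$. Indeed, $\rho=d(p,Z\setminus\{p\})$ is positive, and for every $\varepsilon>0$, (3) gives $q\in C\setminus\{p\}$ with
$$
r(p)+r(q)\ge d(p,q)-\varepsilon\rho\ge(1-\varepsilon)d(p,q).
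$$

Each coordinate of the maps $\Phi$ and $\Phi_n$ below is obtained by taking infima and suprema of constants and of the functions $r\mapsto d(p,q)-r(q)$. These maps are therefore nonexpansive.

**Case 1: $Z$ is bounded and $\kappa$ is regular.** This includes $\kappa=\aleph_0$.

Let $A=Z$ and $D=\operatorname{diam}Z$, and well-order $A$ in type $\kappa$. By Lemma 4, the map
$$
(\Phi r)(p)=\Big(\inf_{q>p}\big(d(p,q)-r(q)\big)\Big)^+
$$
has a fixed point $r\in[0,D]^A$. If $p<q$ and $r(p)>0$, then $r(p)\le d(p,q)-r(q)$. So $(A,r)$ is a packing.

If $E\subseteq A$ and $|E|<\kappa$, choose $p$ larger than every element of $E$. Then (3) holds with $C=A\setminus E$.

**Case 2: $Z$ is bounded and $\kappa$ is singular.**

Choose regular uncountable cardinals $\kappa_j<\kappa$, for $j<\operatorname{cf}\kappa$, such that
$$
\sup_j\kappa_j=\kappa\qquad\text{and}\qquad\kappa_j>\sum_{i<j}\kappa_i .
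$$
Partition $Z$ into sets $B_j$ of cardinality $\kappa_j$, and well-order $B_j$ in type $\kappa_j$. Let $D=\operatorname{diam}Z$. For $r\in[0,D]^Z$ and $p\in B_i$, define
$$
\begin{aligned}
m_i(r,p)&=\inf_{q\in B_i,\ q>p}\big(d(p,q)-r(q)\big),\\
m_j(r,p)&=\sup_{v\in B_j}\ \inf_{q\in B_j,\ q>v}\big(d(p,q)-r(q)\big)\qquad(j>i),\\
(\Phi r)(p)&=\Big(\inf_{j\ge i}m_j(r,p)\Big)^+ .
\end{aligned}
$$
By Lemma 4, $\Phi$ has a fixed point $r\in[0,D]^Z$.

In the second line, the inner infimum is nondecreasing in $v$. Its supremum is approached along countably many values of $v$, and these are bounded in $B_j$. So the inner infimum equals $m_j(r,p)$ for all sufficiently large $v$.

There are fewer than $\kappa_j$ points $p$ in $\bigcup_{i<j}B_i$. By regularity, there is a single $v_j\in B_j$ such that this equality holds for all these $p$ and all $v\ge v_j$. Put
$$
B_j'=\{q\in B_j:q>v_j\},\qquad A=\bigcup_jB_j'.
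$$
If $|E|<\kappa_j$, then $B'_j\setminus E$ contains a tail of $B_j$. Hence
$$
\inf_{q\in B'_j\setminus E}\big(d(p,q)-r(q)\big)=m_j(r,p)\qquad(p\in B_i,\ i<j,\ |E|<\kappa_j).\tag{4}
$$

Let $p\in B_i'$ with $r(p)>0$. Then $r(p)\le m_j(r,p)$ for all $j\ge i$. So $r(p)+r(q)\le d(p,q)$ for $q\in B_i'$ with $q>p$. By (4) with $E=\emptyset$, the same inequality holds for $q\in B'_j$ with $j>i$. Thus $(A,r|_A)$ is a packing.

Given $E$ with $|E|<\kappa$, choose $i$ with $|E|<\kappa_i$. Choose $p\in B_i'$ larger than every element of $E\cap B_i$. All $q\in B_i$ with $q\ge p$ lie in $C=A\setminus E$. Together with (4), this gives
$$
m_j(r,p)\ge\inf_{q\in C\setminus\{p\}}\big(d(p,q)-r(q)\big)\qquad\text{for all }j\ge i.
$$
Since $r(p)\ge\inf_{j\ge i}m_j(r,p)$, condition (3) holds.

**Case 3: every bounded subset of $Z$ has cardinality less than $\kappa$.**

Here $\kappa$ has countable cofinality. If $\kappa=\aleph_0$, put $\kappa_n=1$ for all $n\ge1$. Otherwise choose regular uncountable cardinals $\kappa_n$ strictly increasing to $\kappa$.

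Write $|q|=d(0,q)$ and let $R_0=1$. Suppose $R_{n-1}$ is defined. The set $\{q\in Z:|q|\ge(n+1)R_{n-1}\}$ has cardinality $\kappa$ and is a countable union of bounded sets. It therefore has a bounded subset $B_n$ of cardinality $\kappa_n$. Put $R_n=2\sup_{q\in B_n}|q|$. The sets $B_n$ are pairwise disjoint, and $R_n$ increases to infinity.

Well-order $B_n$ in type $\kappa_n$. For $p\in B_n$ put
$$
u(p)=|p|-R_{n-1}\ge\frac{n}{n+1}|p|>0 .
$$
With the convention $\inf\emptyset=+\infty$, Lemma 4 gives a fixed point in $[0,R_n]^{B_n}$ of
$$
(\Phi_nr)(p)=\Big(\min\Big\{u(p),\ \inf_{q\in B_n,\ q>p}\big(d(p,q)-r(q)\big)\Big\}\Big)^+ .
$$
These fixed points together define a function $r\le u$ on $A=\bigcup_nB_n$.

The packing condition within each $B_n$ follows as in Case 1. If $p\in B_m$, $q\in B_n$ and $m<n$, then $2|p|\le R_{n-1}$, so
$$
r(p)+r(q)\le|p|+|q|-R_{n-1}\le|q|-|p|\le d(p,q).
$$
Thus $(A,r)$ is a packing.

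Let $E$ have cardinality less than $\kappa$. There is $n_0$ such that, for every $n\ge n_0$, some $p_n\in B_n$ satisfies
$$
E\cap\{q\in B_n:q\ge p_n\}=\emptyset .
$$
For $\kappa=\aleph_0$, this holds because $E$ is finite. Otherwise it holds because the regular cardinal $\kappa_n$ eventually exceeds the cardinality of $E$.

If $r(p_n)<u(p_n)$ for some $n\ge n_0$, the fixed point equation gives
$$
r(p_n)\ge\inf_{q\in B_n,\ q>p_n}\big(d(p_n,q)-r(q)\big),
$$
and $A\setminus E$ is tight at $p_n$ by (3). Otherwise $r(p_n)=u(p_n)$ for all $n\ge n_0$. Since $|p_n|\to\infty$, for $n>n_0$ we then have
$$
\frac{r(p_{n_0})+r(p_n)}{d(p_{n_0},p_n)}\ge\frac{n}{n+1}\cdot\frac{|p_n|}{|p_{n_0}|+|p_n|}\longrightarrow1 .
$$
So $A\setminus E$ is tight at $p_{n_0}$. $\square$

**Proof of Theorem A.** Proposition 6, Lemma 3 and Lemma 2 give $T$ and the points $p_\gamma$ satisfying (1). If $|a_\gamma|=\|a\|_\infty$, then $N_{p_\gamma}(Ta)=\|Ta\|$. Every $a\in c_0(\kappa)$ has such a coordinate. Hence $\operatorname{PNA}(M)$ contains $c_0(\Gamma)$ isometrically whenever $|\Gamma|\le\kappa$.

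Conversely, let $U:c_0(\Gamma)\to\operatorname{Lip}_0(M)$ be any bounded linear injection, and let $Y\subseteq M$ be dense of cardinality $\kappa$. For $y\in Y$, the functional $a\mapsto Ua(y)$ belongs to $\ell_1(\Gamma)$, so the set $\{\gamma:Ue_\gamma(y)\ne0\}$ is countable. These sets cover $\Gamma$, since each $Ue_\gamma$ is continuous and nonzero. Thus $|\Gamma|\le\kappa$. $\square$

## 4. Proof of Theorem B

Boundaries were used to study subspaces of $\operatorname{SNA}(M)$ by Kadets and Roldán [7].

**2 ⇒ 1.** List a boundary of $X$ as $(\varphi_\gamma)_{\gamma<\kappa}$, with repetitions if necessary. The map $Jx=(\varphi_\gamma(x))_\gamma$ is a linear isometry of $X$ into $\ell_\infty(\kappa)$, and each $Jx$ has a coordinate of largest modulus. By Theorem A, $TJ$ is a linear isometry with range in $\operatorname{PNA}(M)$.

**1 ⇒ 2.** Consider the metric space
$$
M_\kappa=\{2^{-n}e_\gamma:\gamma<\kappa,\ n=0,1,2,\dots\}\subseteq\ell_1(\kappa),
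$$
with any base point. It is discrete, has density $\kappa$ and has diameter $2$.

The *neighbours* of $p=2^{-n}e_\gamma$ are $2^{-n-1}e_\gamma$ and, if $n\ge1$, $2^{-n+1}e_\gamma$. For each $q\ne p$, some neighbour $v$ of $p$ satisfies
$$
d(p,q)=d(p,v)+d(v,q).\tag{5}
$$
Indeed, take $v=2^{-n+1}e_\gamma$ if $q=2^{-m}e_\gamma$ with $m<n$, and take $v=2^{-n-1}e_\gamma$ otherwise.

We claim that if $N_p(f)=\|f\|=1$, then $|S(f,p,v)|=1$ for some neighbour $v$ of $p$. If not, there is $\eta\in(0,1)$ such that $|f(p)-f(v)|\le d(p,v)-\eta$ for each of the at most two neighbours. By (5), every $q\ne p$ then satisfies
$$
|f(p)-f(q)|\le d(p,q)-\eta\le(1-\eta/2)\,d(p,q).
$$
This contradicts $N_p(f)=1$.

Now let $U:X\to\operatorname{Lip}_0(M_\kappa)$ be a linear isometry with range in $\operatorname{PNA}(M_\kappa)$. By the claim, the functionals $x\mapsto\pm S(Ux,p,v)$, where $p\in M_\kappa$ and $v$ is a neighbour of $p$, form a boundary of $X$. There are at most $\kappa$ of them. $\square$

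## 5. Proof of Theorem C

We first note that (H) can be arranged whenever $M$ has a non-isolated point or is unbounded. Write $t_n=d(p,q_n)>0$ and take $\lambda_n=n/(n+1)$.

- If $p$ is not isolated, choose the $q_n$ so that $t_{n+1}\le t_n/(2n+2)$. For $n<m$ we get $d(q_n,q_m)\ge(t_n-2t_m)+t_m\ge\lambda_nt_n+t_m$.
- If $M$ is unbounded, fix any $p$ and choose the $q_n$ so that $t_m\ge(2m+2)t_{m-1}$. For $n<m$ we get $d(q_n,q_m)\ge(t_m-2t_n)+t_n\ge\lambda_mt_m+t_n$.

**1 ⇒ 2.** The space $\ell_\infty$ contains $\ell_1$ isometrically.

**3 ⇒ 1.** The space $\ell_\infty$ has cardinality $\mathfrak c$. Choosing a norming functional for each vector gives a boundary of cardinality at most $\mathfrak c$. So if $\operatorname{dens}M\ge\mathfrak c$, Theorem B applies.

Suppose instead that (H) holds. The points $q_n$ are distinct, and $r(q_n)=\lambda_nd(p,q_n)$ defines a packing on $\{q_n:n\in\mathbb N\}$. All its tents vanish at $p$.

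Fix a map $\pi:\mathbb N\to\mathbb N$ that takes every value infinitely often. For $a\in\ell_\infty$, put $Ua=h_b$, where $b_{q_n}=a_{\pi(n)}$. By Lemma 1,
$$
\|Ua\|\le\|a\|_\infty\qquad\text{and}\qquad S(Ua,p,q_n)=\lambda_na_{\pi(n)} .
$$
Since $\lambda_n\to1$, we conclude that $N_p(Ua)=\|Ua\|=\|a\|_\infty$.

**2 ⇒ 3.** We may assume that $\operatorname{dens}M<\mathfrak c$ and, by the opening observation, that $M$ is discrete. Then $|M|<\mathfrak c$.

Let $(g_n)$ be the unit vector basis of an isometric copy of $\ell_1$ in $\operatorname{PNA}(M)$. As in [2, Theorem 2.9], consider the norm-one functions
$$
f_s=\sum_{n\ge1}2^{-n}s_ng_n,\qquad s\in\{-1,1\}^{\mathbb N}.
$$
Let $\Sigma_p=\{s:\sup_{q\ne p}S(f_s,p,q)=1\}$. For every $s$, either $s$ or $-s$ belongs to some $\Sigma_p$. Hence $\bigcup_p\Sigma_p$ has cardinality $\mathfrak c$, and some $\Sigma_p$ is infinite. Fix such a $p$.

By compactness, there are $s^j\in\Sigma_p$ converging coordinatewise to some $s$, with $s^j\ne s$ for all $j$. Let $n_j$ be the first coordinate at which $s^j$ and $s$ differ. Passing to a subsequence, we may assume that $n_1<n_2<\cdots$.

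For every $q\ne p$,
$$
1-S(f_{s^j},p,q)=\sum_n2^{-n}\big(1-s^j_nS(g_n,p,q)\big).
$$
All terms on the right are nonnegative, and the left side can be made arbitrarily small. We can therefore choose $q_j\ne p$ such that
$$
s^j_nS(g_n,p,q_j)\ge\lambda_j:=\frac j{j+1}\qquad\text{for all }n\le n_j .
$$

Let $i<j$ and $g=s_{n_i}g_{n_i}$. Since $s^j_{n_i}=s_{n_i}$ and $s^i_{n_i}=-s_{n_i}$, we have
$$
g(q_j)-g(p)\ge\lambda_jd(p,q_j),\qquad g(p)-g(q_i)\ge\lambda_id(p,q_i).
$$
Adding these inequalities and using $\|g\|=1$ gives (H). $\square$

## 6. Remarks on sharpness

**Strong norm attainment.** Theorem A fails for $\operatorname{SNA}(M)$ in the separable case by [5, Theorem 4.1]. It also fails in the nonseparable case. Give $M=[0,1]$ the metric $d(x,y)=1+|x-y|$ for $x\ne y$. Then $\operatorname{PNA}(M)$ contains $c_0(\mathfrak c)$ isometrically, but $\operatorname{SNA}(M)$ does not even contain $c_0(\omega_1)$ isometrically.

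To see this, suppose $(f_\gamma)$ is the unit vector basis of such a copy. Choose $x_\gamma\ne y_\gamma$ with $f_\gamma(x_\gamma)-f_\gamma(y_\gamma)=d(x_\gamma,y_\gamma)$. For $\beta\ne\gamma$, the equalities $\|f_\gamma\pm f_\beta\|=1$ force $f_\beta(x_\gamma)=f_\beta(y_\gamma)$. Evaluating the 1-Lipschitz function $f_\gamma-f_\beta$ at the four points gives
$$
d(x_\gamma,y_\gamma)+d(x_\beta,y_\beta)\le d(x_\gamma,x_\beta)+d(y_\gamma,y_\beta).
$$
Hence
$$
|x_\gamma-y_\gamma|+|x_\beta-y_\beta|\le|x_\gamma-x_\beta|+|y_\gamma-y_\beta| .
$$
For some $\delta>0$, infinitely many $\gamma$ satisfy $|x_\gamma-y_\gamma|>\delta$. The corresponding pairs form an infinite separated subset of the square $[0,1]^2$ with its usual metric, which is impossible.

**Completeness.** Theorems A and C, and the implication 2 ⇒ 1 of Theorem B, apply to each metric space individually, whether or not it is complete. The test space $M_\kappa$ used for the converse in Theorem B is not complete. We do not claim that converse when only complete metric spaces are considered.
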